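\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{claim}[definition]{Claim}
\newtheorem{problem}[definition]{Problem}
\newtheorem{fact}[definition]{Fact}

\newcommand{\ex}{\mathrm{ex}}
\newcommand{\ar}{\mathrm{ar}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}
\title{\bf\Large A short proof of the reduction theorem for rainbow partial $F$-tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an $r$-graph $F$, let $\ar(n,tF)$ be the least number of colors that forces a rainbow union of $t$ vertex-disjoint copies of $F$ in an edge-colored $K_n^r$. Deng--Hou--Liu--Yang~\cite{DHLY} expressed $\ar(n,(t+2)F)$ in terms of $\ar(n-t,2F)$ when $F$ is smooth and suitably bounded and $t\le\delta\cdot\ex(n,F)/n^{r-1}$. Their proof goes through a stability theorem.

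We prove their reduction theorem, with the same hypotheses and range, directly from the definitions. The argument takes about a page and deletes a single vertex from a minimal counterexample. Separately, we remove the square root from the range of their second theorem, on gaps between Tur\'an numbers. For the tetrahedron, this extends the range of $t$ from order $\sqrt n$ to order $n$.

\medskip
\textbf{Keywords:} anti-Ramsey number, Tur\'an number, hypergraph tiling, boundedness, smoothness.
\end{abstract}

\section{Introduction}\label{SEC:intro}

Fix an integer $r\ge2$. An \textbf{$r$-graph} $\cH$ is a family of $r$-element subsets, called edges, of a finite vertex set $V(\cH)$. It has $|\cH|$ edges and $v(\cH)$ vertices. We write $K_n^r$ for the complete $r$-graph on $n$ vertices and $tF$ for the vertex-disjoint union of $t$ copies of $F$. Throughout, $F$ has at least one edge.

An edge-colored $r$-graph is \textbf{rainbow} if its edges have distinct colors. The \textbf{anti-Ramsey number} $\ar(n,F)$ is the least $N$ such that every coloring of $K_n^r$ with exactly $N$ colors has a rainbow copy of $F$. Merging colors creates no rainbow copy, so ``exactly'' can be replaced by ``at least''. The \textbf{Tur\'an number} $\ex(n,F)$ is the largest size of an $n$-vertex $r$-graph that is \textbf{$F$-free}, that is, has no copy of $F$. It is defined in the same way for a family of forbidden $r$-graphs. The ratio $\ex(n,F)/\binom nr$ converges~\cite{KNS}, and its limit $\pi(F)$ is the \textbf{Tur\'an density}. If $\pi(F)=0$, then $F$ is \textbf{degenerate}.

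Anti-Ramsey numbers go back to Erd\H{o}s--Simonovits--S\'os~\cite{ESS}. Schiermeyer~\cite{Sch} and \"Ozkahya--Young~\cite{OY} studied them for matchings, and Wu--Zhang--Li--Xiao~\cite{WZLX} for disjoint triangles. Deng--Hou--Liu--Yang~\cite{DHLY} proved two theorems on $\ar(n,tF)$ for general $F$. For triangles, explicit linear ranges of $t$ were later obtained by Lu--Luo--Ma~\cite{LLM} and by Deng--Hou--Hu--Liu~\cite{DHHL}, the latter using~\cite{DHLY} as an input.

The purpose of this note is to give a simpler proof of the main theorem of~\cite{DHLY}, the reduction theorem (Theorem~\ref{THM:reduction}). We also extend the range of the second theorem (Theorem~\ref{THM:gap}). The two proofs are independent.

\medskip
\textbf{Notation.} The maximum degree of $\cH$ is $\Delta(\cH)$. For a vertex set $S$, the $r$-graph $\cH-S$ is obtained by deleting $S$ and all edges meeting it. In contrast, $\cH\setminus\Gamma$ is obtained by deleting the edges of $\Gamma$ and keeping all vertices.

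\subsection{The reduction theorem}

Let $d(n,F)\coloneqq r\cdot\ex(n,F)/n$ be the average degree of an extremal $F$-free $r$-graph. The following notions originate in~\cite{HLLYZ,HHLLYZ}. We use them in the form given in~\cite{DHLY}.

\begin{definition}
Let $F$ be an $r$-graph and let $c_1,c_2>0$.
\begin{itemize}
\item $F$ is \textbf{$(c_1,c_2)$-bounded} if, for all large $n$, every $F$-free $r$-graph $\cG$ on $n$ vertices with $|\cG|\ge(1-c_2)\,\ex(n,F)$ satisfies
\[
\Delta(\cG)<d(n,F)+c_1\binom{n-1}{r-1}.
\]
\item $F$ is \textbf{smooth} if it is degenerate or if, for all large $n$,
\[
\bigl|\ex(n,F)-\ex(n-1,F)-d(n-1,F)\bigr|\le\frac{1-\pi(F)}{8v(F)}\binom n{r-1}.
\]
\end{itemize}
\end{definition}

\begin{theorem}[Deng--Hou--Liu--Yang~{\cite[Theorem~1.3]{DHLY}}]\label{THM:reduction}
Let $F$ be a smooth, $(c_1,c_2)$-bounded $r$-graph on $m$ vertices, where $0<c_1\le\frac{1-\pi(F)}{12m}$ and $c_2>0$. There are $\delta>0$ and $N_0$ such that
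\[
\ar(n,(t+2)F)=\binom nr-\binom{n-t}r+\ar(n-t,2F)
\]
for all integers $n\ge N_0$ and $0\le t\le\delta\cdot\ex(n,F)/n^{r-1}$.
\end{theorem}

The proof in~\cite{DHLY}, which is the only earlier one we know, locates $t$ vertices of large degree at once. This requires a stability theorem for $(t+2)F$-free $r$-graphs~\cite[Theorem~3.2]{DHLY} and two greedy embeddings, one to prove that theorem and one to apply it.

Our proof needs none of these steps. In a minimal counterexample, \emph{every} vertex is missed by some rainbow $(t+1)F$. We take one that misses a vertex of maximum degree in a largest rainbow subgraph, and delete its vertices and colors. What remains is $F$-free, is nearly extremal, and still contains that vertex. One application of boundedness therefore controls all degrees, including those of the deleted vertices. Counting the deleted edges then contradicts smoothness.

Induction by deleting a vertex of maximum degree is classical for hypergraph matchings; see Erd\H{o}s~\cite{Erd} and Bollob\'as--Daykin--Erd\H{o}s~\cite{BDE}. Applying boundedness after deleting a small set, and estimating the edges that meet a tiling by the maximum degree, are ideas already present in~\cite{HLLYZ,HHLLYZ,DHLY}. The simplification comes from applying both to one tiling, supplied by minimality. The details are in Section~\ref{SEC:reduction}.

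\subsection{A longer range from gaps between Tur\'an numbers}

An \textbf{edge-sum} of $F$ with itself is formed by taking two copies of $F$ whose vertex sets intersect exactly in a common edge, and removing that edge from their union. Let $F\oplus F$ be the family of these edge-sums, and put
\[
g(n,F)\coloneqq\ex(n,F)-\ex\bigl(n,\{F\}\cup(F\oplus F)\bigr).
\]

\begin{theorem}\label{THM:gap}
Let $F$ be an $r$-graph with $m$ vertices and at least two edges, and let $n\ge r$. Then
\[
\ar(n,(t+1)F)=\ex(n,tF)+2
\qquad\text{for every integer}\quad
1\le t\le\frac{g(n,F)}{2m|F|\binom{n-1}{r-1}}.
\]
\end{theorem}

In~\cite[Theorem~1.5]{DHLY}, this identity is proved for $t$ up to the square root of the same quantity. (That range is empty when $F$ has one edge.) We prove Theorem~\ref{THM:gap} in Section~\ref{SEC:gap}.

\subsection{An application}

\begin{corollary}\label{CORO}
Suppose that $\pi(F\setminus\{e\})<\pi(F)$ for some $e\in F$. Then there is $\delta>0$ such that $\ar(n,(t+1)F)=\ex(n,tF)+2$ for all large $n$ and all $1\le t\le\delta n$.
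\end{corollary}

Indeed, the edge-sum along the identity map of $e$ lies in the blow-up of $F\setminus\{e\}$ in which every vertex is doubled. An $r$-graph and its blow-up have the same Tur\'an density (see~\cite{Kee}), so $g(n,F)=\Omega(n^r)$, as observed in~\cite{DHLY}. Now apply Theorem~\ref{THM:gap}.

The corollary covers $K_4^3$, for which~\cite{DHLY} gives the range $t\le\delta\sqrt n$. Here $\pi(K_4^3)\ge5/9$ by Tur\'an's construction (see~\cite{Kee}), while averaging over $4$-sets gives $\pi(K_4^3\setminus\{e\})\le1/2$.

\section{Proof of Theorem~\ref{THM:reduction}}\label{SEC:reduction}

In this section we abbreviate
\[
\ex(n)\coloneqq\ex(n,F),\qquad \pi\coloneqq\pi(F),\qquad
N(n,t)\coloneqq\binom nr-\binom{n-t}r+\ar(n-t,2F).
\]
For the lower bound we use the same colorings as~\cite{DHLY}.

\begin{fact}\label{FACT:lower}
If $t\ge0$ and $n-t\ge r$, then
\[
\ar(n,(t+2)F)\ge N(n,t)\ge\binom nr-\binom{n-t}r+\ex(n-t)\ge\ex(n).
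\]
\end{fact}

\begin{proof}[Proof of Fact~\ref{FACT:lower}]
Color $K_{n-t}^r$ with $\ar(n-t,2F)-1$ colors and no rainbow $2F$. Add $t$ vertices and give each new edge its own new color. Among any $t+2$ disjoint copies of $F$, two miss the new vertices. This gives the first inequality.

Next, give distinct colors to the edges of an extremal $F$-free subgraph of $K_{n-t}^r$, and one further color to all other edges. Every copy of $F$ uses that color, so $\ar(n-t,2F)>\ex(n-t)$. This gives the second inequality. For the third, delete $t$ vertices from an extremal $F$-free $r$-graph on $n$ vertices.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{THM:reduction}]
Call a pair $(n,t)$ \emph{bad} if $\ar(n,(t+2)F)>N(n,t)$. No pair $(n,0)$ is bad. If the theorem fails, then by Fact~\ref{FACT:lower} there is a sequence of bad pairs with
\begin{equation}\label{equ:sequence}
n\to\infty\qquad\text{and}\qquad tn^{r-1}=o(\ex(n)).
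\end{equation}
Replace each $(n,t)$ by the bad pair $(n-i,t-i)$ with $0\le i\le t$ largest. This lowers $n$ by at most $t=o(n)$ and $\ex(n)$ by at most $tn^{r-1}=o(\ex(n))$, so~\eqref{equ:sequence} still holds. Now $t\ge1$ and $(n-1,t-1)$ is not bad.

All asymptotics below are along this sequence. Put $D\coloneqq\binom{n-1}{r-1}$ and $s\coloneqq m(t+1)\le2mt$. Then $s=o(n)$ and $sD=o(\ex(n))$. Hence $\binom j{r-1}=(1+o(1))D$ and $d(j,F)=(\pi+o(1))D$, uniformly for $n-s\le j\le n$.

\medskip
\emph{Deleting one tiling.}
Take a coloring of $K_n^r$ with $N(n,t)$ colors and no rainbow $(t+2)F$. Let $\cH$ be a spanning subgraph with one edge of each color, and let $v$ have maximum degree in $\cH$. At least $N(n,t)-D=N(n-1,t-1)$ colors appear on $K_n^r-\{v\}$. Since $(n-1,t-1)$ is not bad, there is a rainbow copy $\Gamma$ of $(t+1)F$ that misses $v$.

Obtain $\cG$ from $\cH-V(\Gamma)$ by deleting the edges whose colors appear on $\Gamma$. There are at most $(t+1)|F|=o(D)$ such edges. The $r$-graph $\cG$ has $n-s$ vertices. It is $F$-free, because a copy of $F$ in $\cG$ would extend $\Gamma$ to a rainbow $(t+2)F$. At most $s\binom{n-2}{r-2}=o(D)$ edges contain $v$ and meet $V(\Gamma)$. Thus
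\begin{equation}\label{equ:compare}
\Delta(\cH)\le\Delta(\cG)+o(D)
\qquad\text{and}\qquad
|\cH|\le|\cG|+s\Delta(\cH)+o(D).
\end{equation}

\medskip
\emph{Boundedness.}
Fact~\ref{FACT:lower} gives $|\cH|\ge\ex(n)$, so by~\eqref{equ:compare}, for large $n$,
\[
|\cG|\ge\ex(n)-sD-o(D)=(1-o(1))\,\ex(n)\ge(1-c_2)\,\ex(n-s).
\]
Boundedness yields $\Delta(\cG)\le(\pi+c_1+o(1))D$. Since $|\cG|\le\ex(n-s)$, it follows from~\eqref{equ:compare} that
\begin{equation}\label{equ:upper}
|\cH|\le\ex(n-s)+s\bigl(\pi+c_1+o(1)\bigr)D.
\end{equation}

\medskip
\emph{Smoothness.}
Put $\sigma\coloneqq\frac{1-\pi}{8m}$. Uniformly for $n-s<j\le n-t$, we have
\[
\ex(j)-\ex(j-1)\ge(\pi-\sigma-o(1))D.
\]
If $\pi>0$, this follows from smoothness. If $\pi=0$, it holds because the left side is nonnegative. Summing over $j$, and using Fact~\ref{FACT:lower} with $\binom nr-\binom{n-t}r\ge t\binom{n-t}{r-1}$, we get
\begin{equation}\label{equ:lower}
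|\cH|\ge\ex(n-s)+\bigl(t+(s-t)(\pi-\sigma)-o(s)\bigr)D.
\end{equation}

Together, \eqref{equ:upper} and~\eqref{equ:lower} give $t(1-\pi+\sigma)\le s(c_1+\sigma+o(1))$. Divide by $t$, use $s\le2mt$, and pass to the limit:
\[
1-\pi\le2m(c_1+\sigma)\le\frac5{12}(1-\pi).
\]
This is impossible, since $1-\pi\ge12mc_1>0$.
\end{proof}

\section{Proof of Theorem~\ref{THM:gap}}\label{SEC:gap}

The lower bound and the use of edge-sums in Claim~\ref{CLAIM:copy} come from~\cite{DHLY}. The square root arises there because a spare copy of $tF$ is set aside for every edge of a fixed $tF$. We need only two spare tilings in total.

\begin{proof}[Proof of Theorem~\ref{THM:gap}]
Put $D\coloneqq\binom{n-1}{r-1}$. Since $g(n,F)\le\binom nr\le nD/2$ and $|F|\ge2$, the bound on $t$ implies
\[
n\ge4tm|F|\qquad\text{and}\qquad 3tmD\le g(n,F).
\]
Give distinct colors to the edges of an extremal $tF$-free subgraph of $K_n^r$, and one further color to the remaining edges, of which there is at least one. In a rainbow $(t+1)F$, at least $t$ copies of $F$ would avoid that color, which is impossible. Hence $\ar(n,(t+1)F)\ge\ex(n,tF)+2$.

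Now suppose that a coloring $\chi$ with $\ex(n,tF)+2$ colors has no rainbow $(t+1)F$. Let $\cH$ be a spanning subgraph with one edge of each color, and let $\Gamma\subset\cH$ be a copy of $tF$.

\begin{claim}\label{CLAIM:spare}
The $r$-graph $\cH\setminus\Gamma$ contains a copy $\Gamma'$ of $(t-1)F$, taken to be empty if $t=1$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:spare}]
Suppose first that some vertex $u$ lies in $t|F|$ non-edges of $\cH\setminus\Gamma$. Adding them gives an $r$-graph with $|\cH|>\ex(n,tF)$ edges, which contains $tF$. At least $t-1$ of these copies of $F$ miss $u$, and so lie in $\cH\setminus\Gamma$.

Otherwise every vertex lies in fewer than $t|F|$ non-edges. Take any pool of $tm|F|$ vertices. Repeatedly pick a vertex $u$ of the pool, and discard $u$ together with one other vertex of each non-edge through $u$ inside the pool. Each round discards at most $t|F|$ vertices, so we can pick $m$ vertices, and they span a complete $r$-graph. As $n\ge tm+tm|F|$, we can find $t-1$ disjoint copies of $K_m^r$ in this way.
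\end{proof}

\begin{claim}\label{CLAIM:copy}
For every set $S$ of at most $3tm$ vertices, $K_n^r-S$ contains a rainbow copy of $F$ with at most one edge outside $\cH$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{CLAIM:copy}]
At least $|\cH|-3tmD>\ex(n,F)-g(n,F)$ edges of $\cH$ miss $S$. They therefore contain $F$ or a member of $F\oplus F$. Any isolated vertices of this copy can be placed outside $S$, since $n-|S|\ge2m$. In the first case we are done. In the second, there are an $r$-set $e$ and two edge-disjoint subgraphs of $\cH-S$, each of which forms a copy of $F$ with $e$. One of these subgraphs avoids the color $\chi(e)$, and adding $e$ to it gives the required copy.
\end{proof}

Apply Claim~\ref{CLAIM:copy} to $V(\Gamma)\cup V(\Gamma')$ to obtain a copy $F_1$. Since $\Gamma\cup F_1$ is not rainbow, $F_1$ has an edge $e_1\notin\cH$ with $\chi(e_1)=\chi(f)$ for some $f\in\Gamma$. As $|\cH|-1>\ex(n,tF)$, there is a copy $\Gamma''$ of $tF$ in $\cH\setminus\{f\}$. The color $\chi(e_1)$ does not appear on $\Gamma''$.

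Apply Claim~\ref{CLAIM:copy} again, to the at most $3tm$ vertices of $\Gamma$, $\Gamma'$, $\Gamma''$ and $F_1$, to obtain a copy $F_2$. Neither $\Gamma\cup F_2$ nor $\Gamma''\cup F_2$ is rainbow. So $F_2$ has exactly one edge $e_2\notin\cH$, and its color appears on both $\Gamma$ and $\Gamma''$.

Thus $\chi(e_1)$ and $\chi(e_2)$ are distinct colors of $\Gamma$, while all other edges of $\Gamma'\cup F_1\cup F_2$ lie in $\cH\setminus\Gamma$. Hence $\Gamma'\cup F_1\cup F_2$ is a rainbow $(t+1)F$, a contradiction.
\end{proof}

\section{Concluding remarks}

The proof in Section~\ref{SEC:reduction} bypasses the stability theorem of~\cite{DHLY} and does not reprove it. It also uses less than Theorem~\ref{THM:reduction} assumes. It suffices that $F$ is $(c_1,c_2)$-bounded and that
\[
\ex(n,F)-\ex(n-1,F)\ge\bigl(\pi(F)-\sigma-o(1)\bigr)\binom{n-1}{r-1}
\]
for some $\sigma\ge0$ with $2v(F)(c_1+\sigma)<1-\pi(F)$. We do not know whether this one-sided form of smoothness is needed.

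\begin{problem}
Does Theorem~\ref{THM:reduction} remain true without the assumption that $F$ is smooth?
\end{problem}

\begin{thebibliography}{HHLLYZ23}

\bibitem[BDE76]{BDE}
B.~Bollob\'as, D.~E. Daykin, and P.~Erd\H{o}s.
Sets of independent edges of a hypergraph.
\emph{Quart. J. Math. Oxford Ser. (2)}, 27:25--32, 1976.

\bibitem[DHHL25]{DHHL}
J.~Deng, J.~Hou, C.~Hu, and X.~Liu.
Toward a rainbow Corr\'adi--Hajnal Theorem I.
arXiv:2510.04018, 2025.

\bibitem[DHLY24]{DHLY}
J.~Deng, J.~Hou, X.~Liu, and C.~Yang.
Tight bounds for rainbow partial $F$-tiling in edge-colored complete hypergraphs.
arXiv:2406.14083, 2024.

\bibitem[Erd65]{Erd}
P.~Erd\H{o}s.
A problem on independent $r$-tuples.
\emph{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.}, 8:93--95, 1965.

\bibitem[ESS75]{ESS}
P.~Erd\H{o}s, M.~Simonovits, and V.~T. S\'os.
Anti-Ramsey theorems.
In \emph{Infinite and Finite Sets, Vol.~II}, Colloq. Math. Soc. J\'anos Bolyai 10, pages 633--643, 1975.

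\bibitem[HHLLYZ23]{HHLLYZ}
J.~Hou, C.~Hu, H.~Li, X.~Liu, C.~Yang, and Y.~Zhang.
Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs.
arXiv:2311.15172, 2023.

\bibitem[HLLYZ23]{HLLYZ}
J.~Hou, H.~Li, X.~Liu, L.-T. Yuan, and Y.~Zhang.
A step towards a general density Corr\'adi--Hajnal Theorem.
arXiv:2302.09849, 2023.

\bibitem[KNS64]{KNS}
G.~Katona, T.~Nemetz, and M.~Simonovits.
On a problem of Tur\'an in the theory of graphs.
\emph{Mat. Lapok}, 15:228--238, 1964.

\bibitem[Kee11]{Kee}
P.~Keevash.
Hypergraph Tur\'an problems.
In \emph{Surveys in Combinatorics 2011}, London Math. Soc. Lecture Note Ser. 392, pages 83--139, 2011.

\bibitem[LLM25]{LLM}
H.~Lu, X.~Luo, and X.~Ma.
New bounds on the anti-Ramsey number of independent triangles.
arXiv:2506.07115, 2025.

\bibitem[OY13]{OY}
L.~\"Ozkahya and M.~Young.
Anti-Ramsey number of matchings in hypergraphs.
\emph{Discrete Math.}, 313:2359--2364, 2013.

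\bibitem[Sch04]{Sch}
I.~Schiermeyer.
Rainbow numbers for matchings and complete graphs.
\emph{Discrete Math.}, 286:157--162, 2004.

\bibitem[WZLX23]{WZLX}
F.~Wu, S.~Zhang, B.~Li, and J.~Xiao.
Anti-Ramsey numbers for vertex-disjoint triangles.
\emph{Discrete Math.}, 346:113123, 2023.

\end{thebibliography}
\end{document}
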